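# Universal dephasing in far-from-equilibrium spin chains from an approximate quantum-group symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study transversely polarized spin-1/2 XXZ chains at a small easy-plane anisotropy $\delta$ from the ferromagnetic Heisenberg point. Luttinger liquid arguments predict universal dephasing on a time $\tau\propto\delta^{-3/2}$. We prove this law, with its exact amplitude, for a class of variable-range chains that need not be integrable. In the bulk, all correlations of transverse spin pairs converge to those of a Gaussian phase field, with an explicit error bound. In an open chain, the Ramsey signal of the end spin converges to a universal function that crosses over from exponential to Gaussian decay. For the Ramsey signal in the bulk we obtain an upper bound only. The proofs use a quantum-group current of the nearest-neighbor chain, which we show is carried at the sound velocity even when that symmetry is broken.

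## I. Introduction

Cold atoms and superconducting processors can polarize a spin chain transversely and follow its evolution under an XXZ Hamiltonian [1,2]. For an anisotropy $\delta J$ small compared with the exchange $J$, Hazzard *et al.* [3] predicted a universal decay $\langle S^x\rangle\propto e^{-t/\tau}$ with $\tau=A\sqrt{J/\delta J^3}$, followed in a finite chain by a Gaussian decay. Following Bistritzer and Altman [4], they assumed that a Luttinger liquid governs the quench. They tested the result numerically on nearest-neighbor chains of up to 90 spins.

The same Gaussian theory predicts contrast distributions and light cones [5,6]. Its validity for a given lattice model is a separate question, because a quench injects a finite energy density. The evidence on this question is numerical [7,8]. Bethe ansatz methods give steady states and large-scale predictions [9,10], but require integrability. Spin-wave theory expands around the initial polarization and fails once that has decayed [2]. Related rigorous work treats two magnons [11] or classical spins [12]. We know of no earlier proof of the $3/2$ law, even for nearest-neighbor couplings.

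In this work we prove it directly from the lattice Hamiltonian, at fixed spin 1/2 and at times when the decay is of order one. We determine the scaling limits of all bulk pair correlations and of the Ramsey signal at an open end. The couplings enter through only two sums, which establishes universality. The Gaussian phase that we find is the one anticipated in Refs. [3–6]. What is new is its derivation, with controlled errors and no low-energy hypothesis.

Our main tool is a spin-flip operator with an attached string of $z$ rotations. In the nearest-neighbor chain it is the density of a conserved quantum-group current [13,14]. Such currents underlie discrete holomorphicity [15], and the hydrodynamics of chains with exact quantum-group symmetry was recently studied in Ref. [16]. We show that this operator obeys a one-way wave equation in weakly anisotropic chains that lack the symmetry. The error involves only the energy density, which is conserved. The strategy is analogous to the use of Gärtner's exponential transformation for exclusion processes beyond nearest neighbors [17].

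Section II defines the model and Sec. III states the results. Section IV derives the transport equation, which Secs. V and VI apply to the bulk and to the edge. Sections VII and VIII discuss realizations and open questions.

## II. Hamiltonian and quench protocol

### A. Hamiltonian

We consider the infinite chain, or the open chain $1,\dots,L$, with

$$H=\sum_{i<j}\left[J_{j-i}\,h_{ij}+\delta\,u_{j-i}\,S^z_iS^z_j\right],\qquad h_{ij}=\tfrac14-\mathbf S_i\cdot\mathbf S_j .\tag{1}$$

In the notation of Ref. [3], $J^\perp=-J_r$ and $J^z=-J_r+\delta u_r$ at distance $r$. The real couplings $J_r,u_r$ are fixed and $\delta>0$ is small. We assume

$$\sum_r r^3(|J_r|+|u_r|)<\infty,\qquad u\equiv\sum_ru_r>0,\qquad J_*\equiv J_1-4\sum_{r\ge2}r^2\max(-J_r,0)>0 .\tag{2}$$

This allows ferromagnetic couplings of any finite range, power laws $r^{-\alpha}$ with $\alpha>4$, and weak frustration.

### B. Quench protocol

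The initial state $\Psi_0$ has all spins along $+x$, which is tipping angle $\pi/2$. We write $\Psi(t)=e^{-iHt}\Psi_0$ and denote its expectation values by $\langle\cdot\rangle_t$. For absolutely summable two-body couplings, the finite-chain evolution of a local operator converges in norm to the infinite-chain evolution, uniformly on bounded time intervals [18].

The relevant scales are

$$\rho=\sum_rr^2J_r,\qquad \gamma=\sqrt{\frac{2u\delta}{\rho}},\qquad v=\frac{\gamma\rho}{2},\qquad \tau=\frac{4}{\gamma^2v}=\frac{\sqrt{8\rho}}{(u\delta)^{3/2}} .\tag{3}$$

For the nearest-neighbor chain of Ref. [3], this $\tau$ corresponds to $A=2\sqrt2$.

Throughout, $\delta$ is sufficiently small. Constants $C$, and those in $O(\cdot)$, depend only on the couplings and on the fixed parameters $m$ and $M$ below. For operators, $O(\cdot)$ refers to the norm.

## III. Universal scaling functions

*Bulk correlations.*—Let $w$ be a standard two-sided Brownian motion, and define

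$$\phi(x,t)=\frac\gamma2\,[w(x+vt)-w(x-vt)] .$$

This Gaussian field has variance $2t/\tau$.

**Theorem 1.** *Fix $m\ge1$. In the infinite chain, choose signs $e_p=\pm$ and $2m$ distinct sites $i_p,j_p$ with $|i_p-j_p|\le\delta^{-1/2}$, for $p=1,\dots,m$. For all $t\ge0$,*

$$\left|\Big\langle\prod_{p}S^{e_p}_{i_p}S^{e_p}_{j_p}\Big\rangle_t-4^{-m}\,\mathbb E\,e^{2i\sum_pe_p\phi(i_p,t)}\right|\le C\,\delta^{1/16}\,(1+t/\tau)^{1/2}.\tag{4}$$

*The same bound holds for $|\langle S^-_{i_1}S^+_{j_1}\rangle_t-\frac14|$.*

In particular, up to this error and for $0<|i-j|\le\delta^{-1/2}$,

$$\langle S^x_iS^x_j\rangle_t=\tfrac18\big(1+e^{-4t/\tau}\big),\qquad \langle S^y_iS^y_j\rangle_t=\tfrac18\big(1-e^{-4t/\tau}\big).\tag{5}$$

Different pairs may be arbitrarily far apart. Two pairs of opposite sign at distance $d$ have correlation $\frac1{16}\exp[-\gamma^2\min(d,2vt)]$. Thus a stationary exponential profile forms behind a sharp light cone. The error remains small for all $t\ll\delta^{-1/8}\tau$.

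**Corollary.** *Let $\delta\to0$ with $T=t/\tau>0$ fixed, and let $n=\lceil\delta^{-1/4}\rceil$. The distribution of $|\frac2n\sum_{j=1}^nS^x_j|$ converges to that of $|\cos\phi|$, where $\phi$ is centered Gaussian with variance $2T$. Consequently,*

$$\limsup_{\delta\to0}\,2|\langle S^x_j\rangle_t|\le\mathbb E|\cos\phi|\le e^{-T}+2e^{-\pi^2/(16T)} .\tag{6}$$

*Ramsey signal at an open end.*—Let $\theta$ be the fractional part of $vt/L$, and set

$$F(t)=\exp\left[-\frac{2vt^2}{L\tau}-\frac{2L}{v\tau}\,\theta(1-\theta)\right].\tag{7}$$

**Theorem 2.** *Fix $M\ge1$. For an open chain with $L\ge v\tau/M$,*

$$\frac1\tau\int_0^{M\tau}\big|2\langle S^+_1\rangle_t-F(t)\big|^2\,dt\le C\,(L\delta^{3/2})^{1/5}.\tag{8}$$

The right side is small for $\delta^{-1}\lesssim L\ll\delta^{-3/2}$. In this range, $2\langle S^x_1\rangle_t$ follows $F$ at all but a vanishing fraction of times. For $t\le L/v$, Eq. (7) is exactly $e^{-2t/\tau}$. At later times it has the envelope $e^{-(t/\tau_{\rm fs})^2}$ with $\tau_{\rm fs}^2=\tau L/(2v)$, the finite-size law proposed in Ref. [3].

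## IV. Energy bound and chiral transport

In this section the chain is finite and open, except in Eq. (13). We write $Z_j=2S^z_j$ and $h_j=h_{j,j+1}$. The operator $h_{cd}=(1-\Pi_{cd})/2$ is a projector, where $\Pi_{cd}$ swaps spins $c$ and $d$.

### A. Swap estimates

Given vectors $\Phi,\Phi'$ of norm at most one, define

$$\epsilon_j=\|h_j\Phi\|+\|h_j\Phi'\|,\qquad \epsilon_{ab}=\sum_{a\le j<b}\epsilon_j .$$

We write $Y=\mathcal E(x)$ if $|\langle\Phi'|Y|\Phi\rangle|\le Cx$.

The swap $\Pi_{cd}$ is a product of adjacent swaps that uses each bond between $c$ and $d$ at most twice. The triangle inequality gives

$$\|h_{cd}\Phi\|\le2\sum_{c\le j<d}\|h_j\Phi\| .\tag{9}$$

Also $Y-\Pi Y\Pi=2hY+2\Pi Yh$. Hence, for any operator $Y$ and any $c,d\in[a,b]$,

$$[h_{cd},Y]=\mathcal E(\|Y\|\epsilon_{ab}),\qquad Y-\Pi_{cd}Y\Pi_{cd}=\mathcal E(\|Y\|\epsilon_{ab}).\tag{10}$$

A stronger bound holds if $X$ acts on three sites of $[a,b]$ and changes sign under conjugation by each of their swaps. Let $P$ be the symmetrizer of these sites. The range of $XP$ consists of totally antisymmetric states, and three spins 1/2 have none. Thus $XP=0$, and likewise $PX=0$. By Eq. (9), $(1-P)\Phi$ and $(1-P)\Phi'$ have norm at most $C\epsilon_{ab}$. For any $Y$ commuting with $P$, therefore,

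$$XY=(1-P)XY(1-P)=\mathcal E(\|X\|\|Y\|\epsilon_{ab}^2).\tag{11}$$

### B. Energy bound

**Lemma 1.** *In any state, $\mathcal H=\sum_j\langle h_j\rangle$ satisfies*

$$\tfrac14J_*\mathcal H\le\langle H\rangle+C(L\delta^{3/2}+\delta^{1/2}).\tag{12}$$

*Proof.* It suffices to treat pure states. Equation (9) gives $\sum_a\langle h_{a,a+r}\rangle\le4r^2\mathcal H$, so the exchange energy is at least $J_*\mathcal H$. The operators $Z_aZ_{a+r}$ and $Z_aZ_{a+1}$ are related by a swap. By Eq. (10), the Ising energy therefore differs from $\frac{u\delta}{4}\sum_j\langle Z_jZ_{j+1}\rangle$ by at most $C\delta(1+\sqrt{L\mathcal H})$.

Let $0<\kappa\le\frac12$, $q=1-\kappa$ and $Y_j=\sum_{k<j}q^{j-k}Z_k$. Then $\|Y_j\|\le1/\kappa$ and $Y_{j+1}=q(Y_j+Z_j)$. This recursion gives

$$\sum_{j<L}Z_jZ_{j+1}=\frac\kappa q\sum_{j\le L}Y_jZ_j+Y_LZ_L+\sum_{j<L}Y_j(Z_j-Z_{j+1}).$$

It also gives $2Y_jZ_j=q^{-2}Y_{j+1}^2-Y_j^2-1$. The first term on the right is thus at least $\kappa^2\sum_{j\le L}Y_j^2-\kappa L$.

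For the last term, $d=Z_j-Z_{j+1}$ satisfies $d=h_jd+dh_j$, and $Y_j$ commutes with $d$ and $h_j$. Hence

$$|\langle Y_jd\rangle|\le4\langle h_j\rangle^{1/2}\langle Y_j^2\rangle^{1/2}\le\kappa^2\langle Y_j^2\rangle+4\kappa^{-2}\langle h_j\rangle .$$

Altogether, $\sum_j\langle Z_jZ_{j+1}\rangle\ge-\kappa L-\kappa^{-1}-4\kappa^{-2}\mathcal H$. Choosing $\kappa^2=2u\delta/J_*$ yields

$$\langle H\rangle\ge\tfrac12J_*\mathcal H-C\delta\sqrt{L\mathcal H}-C(L\delta^{3/2}+\delta^{1/2}).$$

The square-root term is at most $\frac14J_*\mathcal H+C\delta^2L$, which proves the lemma. ∎

In the infinite chain, the energy of a segment of $L$ sites vanishes initially. It changes at a rate bounded uniformly in $L$, since only couplings that leave the segment contribute. Applying Lemma 1 to the segment, using translation invariance and letting $L\to\infty$, we obtain

$$\langle h_j\rangle_t\le C\delta^{3/2}\qquad\text{for all }j\text{ and }t.\tag{13}$$

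### C. Transport equation

For $\nu=\pm$, define

$$\psi^\nu_j=\exp\Big(i\nu\gamma\sum_{k<j}Z_k\Big)S^+_j .$$

We smear these operators with $G(y)=\ell^{-1}\chi(y/\ell)$. Here $\ell$ is an integer and $\chi$ is the fourfold convolution of the indicator function of $[-\frac12,\frac12]$. The function $G$ is even, nonnegative, twice continuously differentiable and supported in $[-2\ell,2\ell]$. By Poisson summation, $\sum_jG(j-y)=1$ for every $y$, and $\hat G(k)=\sum_jG(j)e^{ikj}$ lies in $[0,1]$.

**Lemma 2.** *Let $\delta^{-1/2}\le\ell\le\delta^{-1}$ and $\delta\le\beta\le\delta^{1/2}$. For real $y$, set $g_j=G(j-y+\nu vt)$ and $A(t)=\sum_{j=1}^Lg_j\psi^\nu_j$. Suppose that $\sum_j\epsilon_j^2\le\beta^2\ell$, where the sum covers the bonds within distance $\ell$ of the support of $g$. Then*

$$\partial_tA+i[H,A]=\nu v\,(g_L\psi^\nu_L-g_0\psi^\nu_1)+\mathcal E(\beta/\ell).\tag{14}$$

*Proof.* We take $\nu=+$ and drop the index. The other case follows by reversing the signs of $\gamma$ and $v$. The assumptions imply

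$$\gamma\ell^{-2},\quad\delta/\ell,\quad\delta^2,\quad\delta\beta,\quad\gamma\beta^2,\quad\gamma\beta\ell^{-1/2}\ \le\ C\beta/\ell ,\tag{15}$$

so errors of these sizes may be discarded. Define

$$W_j=e^{i\gamma\sum_{k<j}Z_k},\qquad D_j=W_j(S^+_{j+1}-S^+_j),\qquad K_j=W_j\big(Z_j+\tfrac{i\gamma}2\big)S^+_{j+1}.$$

Expanding $e^{i\gamma Z_j}$ gives

$$\psi_{j+1}-\psi_j=D_j+i\gamma K_j+O(\gamma^3).\tag{16}$$

We show that the exchange terms of $H$ produce $D_j$ and the Ising terms produce $K_j$, in just this ratio.

*Distant pairs.*—Consider a pair $a<b$, with $r=b-a$. The projector $h_{ab}$ commutes with $\psi_j$ unless $a\le j\le b$. For $a<j<b$, the operator $\psi_j$ is within $O(\gamma)$ of $\psi_je^{-i\gamma Z_a}$, which commutes with $h_{ab}$. Thus $\sum_a\|[h_{a,a+r},A]\|\le C(1+\gamma r)$. For the Ising terms the corresponding sum is at most $C$. By Eq. (2), all pairs with $r>\ell$ together contribute $O(\gamma\ell^{-2})$.

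For $r\le\ell$, only intervals $[a,b]$ that meet the support of $g$ contribute. Summing over these at fixed $r$,

$$\sum_a1\le C\ell,\qquad\sum_a\epsilon_{ab}\le Cr\beta\ell,\qquad\sum_a\epsilon_{ab}^2\le r^2\beta^2\ell .\tag{17}$$

We also use $|g_j|\le C/\ell$ and $|g_{j+1}-g_j|\le C/\ell^2$.

*Exchange terms.*—In $[h_{ab},\sum_{j=a}^bg_j\psi_j]$ we replace $g_j$ by $g_a$. By Eq. (10) and the remark on $a<j<b$ above, this costs $\mathcal E(r\ell^{-2}(1+\gamma r)\epsilon_{ab})$. Up to terms commuting with $h_{ab}$,

$$\sum_{j=a}^b\psi_j=i\gamma W_aQ+O(\gamma^2r^2),\qquad Q=Z_aS^+_b+\sum_{a<c<b}(Z_aS^+_c+Z_cS^+_b).$$

To see this, subtract $W_a(S_a^++S_b^+)$ and the operators $\psi_ce^{-i\gamma Z_a}$. Each interior site then leaves a remainder $O(\gamma^2r)$, and site $b$ leaves $O(\gamma^2r^2)$.

Let $R_{cd}=Z_cS^+_d-Z_dS^+_c$ and $X_c=R_{ac}+R_{cb}+R_{ba}$. With $\Pi=\Pi_{ab}$, direct calculation gives

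$$[h_{ab},Q]=\tfrac12(Q-\Pi Q\Pi)\Pi,\qquad Q-\Pi Q\Pi=rR_{ab}+\sum_{a<c<b}X_c,\qquad R_{ab}\Pi=S^+_a-S^+_b .$$

Each $X_c$ is totally antisymmetric in $a,c,b$, so Eq. (11) applies to $X_cW_a\Pi$. Using Eq. (10) for the remainder, we find

$$i\Big[h_{ab},\sum_{j=a}^b\psi_j\Big]=\frac{\gamma r}2W_a(S^+_b-S^+_a)+\mathcal E(\gamma^2r^2\epsilon_{ab}+\gamma r\epsilon_{ab}^2).$$

Now write $S_b^+-S_a^+=\sum_{a\le j<b}(S^+_{j+1}-S^+_j)$. The difference $g_aW_a-g_jW_j$ has norm $O(\gamma r/\ell)$ and commutes with $\Pi_{j,j+1}$. Equation (10) therefore gives

$$i[h_{ab},A]=\frac{\gamma r}2\sum_{a\le j<b}g_jD_j+\mathcal E\left(\frac{r(1+\gamma r)}{\ell^2}\epsilon_{ab}+\frac{\gamma^2r^2}{\ell}\epsilon_{ab}+\frac{\gamma r}{\ell}\epsilon_{ab}^2\right).\tag{18}$$

By Eqs. (15) and (17), the error summed over $a$ is $\mathcal E(r^3\beta/\ell)$. This is summable against $|J_r|$.

*Ising terms.*—Exactly, $i[S^z_aS^z_b,A]=\frac i2(g_aZ_b\psi_a+g_bZ_a\psi_b)$. Up to $O(\gamma^2r^2)$ we have the two expansions

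$$Z_b\psi_a+Z_a\psi_b=W_a\Big[Z_bS^+_a+Z_aS^+_b+i\gamma S^+_b+i\gamma\sum_{a<c<b}Z_aZ_cS^+_b\Big],$$

$$\frac2r\sum_{a\le j<b}K_j=W_a\,\frac2r\sum_{a\le j<b}\Big[Z_jS^+_{j+1}+\frac{i\gamma}2S^+_{j+1}+i\gamma\sum_{a\le k<j}Z_kZ_jS^+_{j+1}\Big].$$

Both consist of monomials $ZS^+$, $S^+$ and $ZZS^+$ on distinct sites. In both, the total coefficients of these three types are $2$, $i\gamma$ and $i\gamma(r-1)$. Monomials of one type are related by at most three swaps within $[a,b]$, and these swaps commute with $W_a$. By Eq. (10),

$$i[S^z_aS^z_b,A]=\frac ir\sum_{a\le j<b}g_jK_j+\mathcal E\left(\frac{(1+\gamma r)\epsilon_{ab}+\gamma^2r^2}{\ell}+\frac r{\ell^2}\right).\tag{19}$$

After multiplication by $\delta u_r$ and summation, the error is $\mathcal E(\delta\beta+\delta^2+\delta/\ell)$.

*Summation.*—Let $n_r(j)\le r$ count the intervals $[a,a+r]$ of the chain that contain the bond $(j,j+1)$. It equals $r$ when $r\le\min(j,L-j)$. The main terms of Eqs. (18) and (19) add up to

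$$\sum_{j<L}g_j\Big(\frac{\gamma\rho^{(j)}}2D_j+i\delta u^{(j)}K_j\Big),\qquad\rho^{(j)}=\sum_{r\le\ell}r\,n_r(j)J_r,\qquad u^{(j)}=\sum_{r\le\ell}\frac{n_r(j)}ru_r .$$

By Eq. (2), the sum of $|\rho^{(j)}-\rho|+|u^{(j)}-u|$ over the support of $g$ is bounded by a constant. Moreover, $D_j=\mathcal E(\epsilon_j)$ with $\epsilon_j\le\beta\sqrt\ell$. Replacing $\rho^{(j)},u^{(j)}$ by $\rho,u$ therefore costs $\mathcal E(\gamma\beta\ell^{-1/2}+\delta/\ell)$.

The choice of $\gamma$ in Eq. (3) makes $\gamma\rho/2=v$ and $\delta u=\gamma v$. Equation (16) then yields

$$i[H,A]=v\sum_{j<L}g_j(\psi_{j+1}-\psi_j)+\mathcal E(\beta/\ell).$$

Summation by parts and $\partial_tg_j=v(g_j-g_{j-1})+O(\gamma\ell^{-3})$ give Eq. (14). ∎

## V. Bulk correlations

We now prove Theorem 1. Set

$$\ell=\lceil\delta^{-7/8}\rceil,\qquad n=\lceil\delta^{-1/4}\rceil,\qquad\eta=(1+t/\tau)\,\delta^{1/8}.$$

We may assume $\eta\le1$, since otherwise Eq. (4) is trivial. We measure positions from the center of an open chain and let $L\to\infty$ at fixed $\delta$ and $t$. In every expectation value whose limit we take, the strings cancel on the far left, so the operator is local. For large $L$ the boundary terms of Eq. (14) vanish, and Eq. (13) holds up to time $t$ on all bonds involved.

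*Transport to the initial time.*—For $0\le t'\le t$, let

$$A^\nu_x(t')=\sum_jG\big(j-x-\nu v(t-t')\big)\psi^\nu_j .$$

These operators have norm at most one, and $\|[h_j,A^\nu_x]\|\le C(\ell^{-2}+\gamma/\ell)\le C\delta$. Hence any vector $\Phi$ obtained by applying a fixed number of them, or their adjoints, to $\Psi(t')$ satisfies $\|h_j\Phi\|\le C\delta^{3/4}$.

Let each of $A_1,\dots,A_k$ be such an operator or its adjoint. We differentiate $\langle A_1(t')\cdots A_k(t')\rangle_{t'}$ by the product rule. Each term is a matrix element of $\partial_{t'}A+i[H,A]$ between two vectors of the kind just described. Lemma 2 with $\beta=C\delta^{3/4}$ bounds it by $C\delta^{13/8}$. Integration gives

$$\langle A_1(t)\cdots A_k(t)\rangle_t=\langle A_1(0)\cdots A_k(0)\rangle_0+O(\eta).\tag{20}$$

*Initial values.*—Write $Y^{[+]}=Y$ and $Y^{[-]}=Y^\dagger$. Expand $\prod_p(A^+_{i_p}A^-_{i_p})^{[e_p]}$ at $t'=0$ into products of $\psi$ operators. Terms with coinciding sites have total weight $O(1/\ell)$.

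Every other term consists of $2m$ spin flips and a string $\exp(i\gamma\sum_kf_kZ_k)$, with $|f_k|\le m$. Except at $O(\ell)$ sites, $f_k$ agrees with

$$f(k)=\sum_pe_p\mathbf 1_{[i_p-vt,\;i_p+vt]}(k).$$

In $\Psi_0$, each flipped site contributes $\frac12+O(\gamma)$ and every other site contributes $\cos\gamma f_k$. Since $\ln\cos z=-\frac12z^2[1+O(z^2)]$, we get

$$\Big\langle\prod_p\big(A^+_{i_p}(0)A^-_{i_p}(0)\big)^{[e_p]}\Big\rangle_0=4^{-m}\exp\Big(-\frac{\gamma^2}2\int f^2\Big)+O(\gamma^2\ell).\tag{21}$$

The exponential is the Gaussian average in Eq. (4), and $\gamma^2\ell=O(\eta)$. The same calculation gives $\|A^\nu_x(0)\Psi_0\|^2=\frac14+O(\gamma^2\ell)$. By Eq. (20),

$$\|A^\nu_x(t)\Psi(t)\|^2=\tfrac14+O(\eta).\tag{22}$$

*Removing the smearing.*—Equation (22) says that averaging $\psi$ over $\ell$ sites barely shortens it, which forces $\psi$ to be nearly constant on that scale. To make this precise, define the short averages

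$$s_x=\frac1n\sum_{j=x}^{x+n-1}S^+_j,\qquad B^\nu_x=\frac1n\sum_{j=x}^{x+n-1}\psi^\nu_j=(W_x)^{\nu}s_x+O(\gamma n).$$

Angular momentum algebra gives $\|s_x\|\le\frac12+\frac1{2n}$. Thus $\|B^\nu_x\|\le\frac12+C\delta^{1/4}$.

Fix $\nu$, write $\Psi=\Psi(t)$, and let $\bar B_x=\sum_yG(y-x)B_y=A_x(t)+O(n/\ell)$. As $L\to\infty$, $\langle B_x^\dagger B_y\rangle_t$ becomes a positive-definite function of $x-y$. Let $\mu$ be its spectral measure. Because $0\le\hat G\le1$,

$$\|(B_x-\bar B_x)\Psi\|^2=\int(1-\hat G)^2d\mu\le\int(1-\hat G^2)\,d\mu=\|B_x\Psi\|^2-\|\bar B_x\Psi\|^2 .$$

Equation (22) and the norm bound on $B_x$ now imply

$$\|(B^\nu_x-A^\nu_x(t))\Psi\|\le C\sqrt\eta,\qquad\langle s_x^\dagger s_x\rangle_t=\tfrac14+O(\eta).\tag{23}$$

Two operators $\psi$ or $\psi^\dagger$ at different sites commute up to a phase $e^{\pm2i\gamma}$. Hence all the operators $A$, $B$ and their adjoints commute up to $O(\gamma+1/n)=O(\delta^{1/4})$. It follows that the first bound in Eq. (23) also holds for the adjoints. It also follows that we can replace each $A$ by $B$ in a product, by moving the difference to the right until it acts on $\Psi$.

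Since $B^+_xB^-_x=s_x^2+O(\delta^{1/4})$, Eqs. (20) and (21) give, for arbitrary sites $i_p$,

$$\Big\langle\prod_p(s_{i_p}^2)^{[e_p]}\Big\rangle_t=4^{-m}\,\mathbb E\,e^{2i\sum_pe_p\phi(i_p,t)}+O(\sqrt\eta).\tag{24}$$

Finally, expand the left side into monomials. In all but a fraction $O(1/n)$ of them, the sites differ from one another and from all $i_p,j_p$. Each such monomial is related to $\prod_pS^{e_p}_{i_p}S^{e_p}_{j_p}$ by $2m$ swaps over distances $O(\delta^{-1/2})$. By Eqs. (10) and (13), each swap changes the expectation value by $O(\delta^{1/4})$. This proves Eq. (4). The same step applied to $\langle s_x^\dagger s_x\rangle_t$ proves the last assertion of Theorem 1. ∎

*Proof of the corollary.*—The operator $\|s_x\|^2-s_x^\dagger s_x$ is nonnegative and bounded, and its expectation value tends to zero by Eq. (23). Thus $\|(s_x^\dagger s_x-\frac14)\Psi\|\to0$. Together with $[s_x,s_x^\dagger]=O(1/n)$ and Eq. (24), this gives

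$$\langle(s_x+s_x^\dagger)^{2k}\rangle_t\to\mathbb E\cos^{2k}\phi\qquad\text{for every }k.$$

The variables are bounded, so the distribution of $|s_x+s_x^\dagger|$ converges. Equation (6) follows from $2|\langle S^x_j\rangle_t|\le\langle|s_x+s_x^\dagger|\rangle_t$, the inequality $\mathbb E|\cos\phi|\le\mathbb E\cos\phi+2\,\mathbb P(|\phi|>\pi/2)$, and the Gaussian tail bound. ∎

## VI. Ramsey signal at the edge

We turn to Theorem 2. Let $E=L\delta^{3/2}$, which satisfies $E\ge\delta^{1/2}/C$. We may assume that $E$ is small, since otherwise Eq. (8) is trivial. Set $\ell=\lceil E^{1/5}/\delta\rceil$, so that $4\ell+1\le L$. Fix a time $t$ with $2\ell/v\le t\le(M+1)\tau$.

*Unfolding.*—Let $j(1),j(2),\dots$ be the reflected path $1,2,\dots,L,L,\dots,2,1,1,2,\dots$, and define

$$\Xi_y=\exp\Big(i\gamma\sum_{y'<y}Z_{j(y')}\Big)S^+_{j(y)},\qquad\mathcal A(t')=\sum_{y\ge1}G\big(y-v(t-t')\big)\,\Xi_y .$$

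The unitary $U=\exp(i\gamma\sum_kZ_k)$ commutes with $H$ and with every $h_j$. On the forward and backward legs of the path,

$$\Xi_{2kL+j}=U^{2k}\psi^+_j,\qquad\Xi_{2kL+1-j}=e^{-i\gamma}U^{2k}\psi^-_j\qquad(1\le j\le L).$$

Lemma 2 therefore applies on each leg, with $U^{2k}$ absorbed into the left vector.

*Comparison state.*—Let $N_k$ be the number of visits to site $k$ among the first $\lfloor vt\rfloor$ steps. Put

$$V=\exp\Big(i\gamma\sum_kN_kZ_k\Big),\qquad\Phi(t')=e^{-iHt'}V\Psi_0 .$$

The state $V\Psi_0$ is a product state in the $x$-$y$ plane with at most one kink, of angle $2\gamma$. Its energy is $O(\delta)$. By Lemma 1 and energy conservation, the pair $\Phi(t'),\Psi(t')$ satisfies $\sum_j\epsilon_j^2\le CE$ at all times. We can thus take $\beta^2=CE/\ell$ in Lemma 2. This lies in the allowed range and gives $\tau\beta/\ell\le CE^{1/5}$.

The overlap of the two states is conserved. Writing $vt=L(N+\theta)$ with integer $N$, we have $\sum_kN_k^2=L[N^2+(2N+1)\theta]+O(1)$. Using $\gamma^2=4/(v\tau)$,

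$$\langle\Psi(t')|\Phi(t')\rangle=\prod_k\cos\gamma N_k=F(t)+O(\delta).\tag{25}$$

*Flux through the end.*—At most two legs meet the support of $G$ at any time. At a turning point, $\Xi_{y+1}=e^{i\gamma}\Xi_y$. The boundary terms of Eq. (14) from adjacent legs therefore cancel up to $O(\delta/\ell+\gamma\ell^{-2})$. Only the term at $y=1$ survives:

$$\partial_{t'}\mathcal A+i[H,\mathcal A]=-\omega(t')S^+_1+\mathcal E(\beta/\ell),\qquad\omega(t')=v\,G\big(v(t'-t)\big).$$

The weight $\omega$ has unit integral over $[0,t+2\ell/v]$, and $\mathcal A$ vanishes at the end of this interval.

At $t'=0$, each contributing $V^\dagger\Xi_y$ is a spin flip times a string of at most $2\ell+1$ steps, which visits no site more than twice. Its expectation value in $\Psi_0$ is $\frac12+O(\gamma^2\ell)$. Integrating over $t'$ gives

$$\int\omega(t')\,\langle\Phi(t')|S^+_1|\Psi(t')\rangle\,dt'=\tfrac12+O(E^{1/5}).\tag{26}$$

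*Saturation.*—Let $s$ be the average of $S_j^+$ over the first $n=\lceil E^{-1/3}\rceil$ sites. Then $\|s\|\le\frac12+CE^{1/3}$. By Eq. (10), $s-S^+_1=\mathcal E(\sqrt{nE})=\mathcal E(E^{1/3})$. Hence

$$\big\|s\Psi(t')-\tfrac12\Phi(t')\big\|^2\le\tfrac12-\mathrm{Re}\,\langle\Phi(t')|S^+_1|\Psi(t')\rangle+CE^{1/3}.$$

By Eq. (26), the average of the right side with weight $\omega$ is $O(E^{1/5})$. We take the inner product of the vector on the left with $\Psi(t')$ and use Eq. (25). Since $F$ varies by $O(E^{1/5})$ over the support of $\omega$, we obtain

$$\int\omega(t')\,\big|2\langle S^+_1\rangle_{t'}-F(t')\big|^2dt'\le CE^{1/5}.$$

Integration over $t$ bounds the part of Eq. (8) with times above $4\ell/v$. Earlier times contribute at most $C\ell/(v\tau)\le CE^{1/5}$. This proves Theorem 2. ∎

## VII. Physical realizations

Two-component bosons in optical lattices realize nearest-neighbor XXZ chains whose anisotropy can be tuned through the Heisenberg point [1]. A final $\pi/2$ pulse and site-resolved imaging would measure Eq. (5). In that platform superexchange also generates a field at the chain ends, which must be canceled for Theorem 2 to apply. The overall sign of $H$ is immaterial, because reversing it conjugates the correlators and their limits are real.

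Van der Waals couplings $\propto r^{-6}$ satisfy Eq. (2), whereas dipolar couplings do not. A direct test of universality is to add a second-neighbor exchange $J_2$ at fixed $u\delta$. By Eq. (3), this multiplies $\tau$ by $\sqrt{1+4J_2/J_1}$ and leaves the scaling functions unchanged. Our error exponents are not optimized and should not be read as estimates of the actual corrections.

## VIII. Conclusions and outlook

We have proved that weakly anisotropic ferromagnetic chains dephase on the time $\tau=\sqrt{8\rho}\,(u\delta)^{-3/2}$, whether or not they are integrable. We obtained the complete scaling functions for bulk pair correlations and for the Ramsey signal at an open end.

One part of the prediction of Ref. [3] remains unproved: the lower bound needed to show that $2\langle S^x_j\rangle_t\to e^{-t/\tau}$ in the bulk. The product $\psi^+\psi^-$ determines the square of the local transverse spin, and hence the spin only up to a sign. At an open end the string is empty and this ambiguity disappears. Heuristically, the bulk sign changes across a soliton of the easy-plane Landau-Lifshitz equation. Such a soliton costs an energy of order $\delta^{1/2}$, comparable to the quench energy in a length $v\tau$. Excluding solitons should therefore require more than energy conservation. Other tipping angles, and power laws with $\alpha\le4$, also remain open.
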